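\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{plain}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\def\B{\mathscr B}
\def\HH{\mathscr H}
\def\OO{\mathcal O}
\def\Z{\mathbb Z}
\def\p{\mathfrak p}
\def\m{\mathfrak m}
\def\tab{\mathfrak t}
\def\mv{\mathsf m}
\def\oc{\mathsf n}
\def\la{\lambda}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}

\title[Gram determinants and blocks]{Gram determinants and blocks of
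Birman--Wenzl and Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a closed product formula for the Gram determinant of every cell module
of the Birman--Wenzl and Brauer algebras, and refine it to a Jantzen sum
formula. We then classify the blocks of these algebras in every rank, over
every field and for all parameters, including roots of unity and positive
characteristic.
\end{abstract}
\maketitle

\section{Introduction}

The algebras of Birman--Wenzl \cite{BW} and Murakami \cite{Mu} arose from the
Kauffman link polynomial. They deform the centralizer algebras of Brauer
\cite{Br}. We treat the two families together.

\begin{Defn}
The pair $(R,\B_n)$ is one of the following.
\begin{itemize}
\item[(Q)] $R=\Z[q^{\pm1},r^{\pm1},\omega^{-1}]$ with $\omega=q-q^{-1}$, and
$\B_n$ is the Birman--Wenzl algebra. It is generated by $T_1,\dots,T_{n-1}$,
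subject to the braid relations and
\[
(T_i-q)(T_i+q^{-1})(T_i-r^{-1})=0,\qquad E_iT_i=T_iE_i=r^{-1}E_i,
\]
together with $E_iT_j^{\pm1}E_i=r^{\pm1}E_i$ for $|i-j|=1$. Here
$E_i=1-\omega^{-1}(T_i-T_i^{-1})$. We put $\delta=1+\omega^{-1}(r-r^{-1})$.
\item[(B)] $R=\Z[\delta]$, and $\B_n$ is the Brauer algebra with loop value
$\delta$. We write $T_i$ for its simple transpositions and $E_i$ for its
cup--cap diagrams.
\end{itemize}
\end{Defn}

The quotient $\HH_n=\B_n/\B_nE_1\B_n$ is the Hecke algebra, respectively the
group algebra, of the symmetric group. Let $F$ be a field which is an
$R$-algebra. Let $e$ be the order of $q^2$ in $F$ in case (Q), and the
characteristic of $F$ in case (B), with $e=\infty$ in characteristic zero.
The algebra $\B_n$ is cellular \cite{GL,Xi}. Its cell modules $\Delta_n(\la)$
are indexed by the set $\Lambda_n$ of partitions of $n,n-2,n-4,\dots$.

Rui and Si \cite{RS1} computed the Gram determinants $\det G_n(\la)$ in case
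(Q) by a recursion on $n$, and deduced a criterion for $\B_n$ to be semisimple
over $F$. They treated case (B) in \cite{RS2}. Goodman and Wenzl \cite{GW} have
recently reproved the semisimplicity criteria by another method. In \cite{RS3},
Rui and Si decided when a single determinant vanishes, and found the blocks of
the Birman--Wenzl algebra when $e$ is large; see also \cite{RS4}.

For the Brauer algebra, Cox, De Visscher and Martin found the blocks in
characteristic zero \cite{CDM1}. In odd characteristic they proved that each
block lies in an orbit of an affine Weyl group, and that an orbit may contain
several blocks \cite{CDM2}. King \cite{Ki} showed that the orbits are the
limits of the blocks as $n\to\infty$. To our knowledge, the blocks for fixed
$n$ and arbitrary finite $e$ have not been determined in either case; compare
the introduction of \cite{BCD}.

Our first main result solves the recursion. Up to a unit,
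\[
\det G_n(\la)=(\det G_\la)^{N}
\prod_\mu\phi_{\la\mu}^{\ \pm\rank\Delta_n(\mu)} .
\]
Here $G_\la$ is the Gram matrix of the Specht module, $\mu$ runs over the
partitions in $\Lambda_n$ obtained from $\la$ by adding two rim hooks of equal
length, and $\phi_{\la\mu}$ is an explicit polynomial of degree at most two in
$r$ or $\delta$ (Theorem~\ref{det}). The formula lifts to a sum formula for the
Jantzen filtration of $\Delta_n(\la)$ over any field (Theorem~\ref{sum}).

Our second main result is the classification of the blocks. They are generated
by two explicit relations (Theorem~\ref{link}). For finite $e$, we solve these
relations on the abacus. A block is given by an integer vector $c$ and a
connected component of a graph with at most $2^{\lfloor e/2\rfloor}$ vertices,
each edge of which is decided by an explicit inequality (Theorem~\ref{blocks}).
Outside a window of values of $n$ described in Corollary~\ref{linear}, the
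components are given by parity conditions. Inside it we have no simpler
description than the graph, and Example~\ref{five} shows that parity conditions
do not suffice. For the Brauer algebra in odd characteristic $p$, an orbit
splits into at most $2^{(p-1)/2}$ blocks, and this bound is attained. We also
determine, up to an error depending only on $p$, the rank from which an orbit
is a single block.

Several of the ideas come from earlier work. The shape of the product formula
is that of Jantzen's formula for parabolic Verma modules \cite{Ja}. Donkin and
Tange \cite{DT} used the sum formula of the symplectic group to study the
Brauer algebra. Sum formulae for Hecke algebras, and their use in finding
blocks, are in \cite{JM,LM}. The reduction of block questions to primes of
height one is a known principle \cite{Ch,Th}. For the Brauer algebra in odd
characteristic, King \cite[\S4]{Ki} used reduction from characteristic zero to
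link partitions by moves of the kind in Theorem~\ref{link}.

Section~2 collects the facts on cell modules that we need. In section~3 we
compute the Jantzen sum at each relevant prime of height one. The determinant
and sum formulae follow in section~4. Sections~5 and~6 contain the
classification of the blocks.

\section{Cell modules for $\B_n$}

In this section we fix notation and state the results that we quote. Modules
are right modules, $K$ is the fraction field of $R$, and $\doteq$ denotes
equality up to a unit. For $s\in\Z$ put
\[
\an s_\circ=rq^s-1,\quad \an s_\bullet=rq^s+1\ \text{ in (Q)};\qquad
\an s_\circ=\delta+s-1,\quad \an s_\bullet=1\ \text{ in (B)},
\]
and $\an s=\an s_\circ\an s_\bullet$. Thus
$\delta\doteq\an1_\circ\an{-1}_\bullet$. The non-units among the $\an s_\circ$
and $\an s_\bullet$ generate distinct prime ideals of $R$. We call these primes
\textsf{special}.

We use the category of Kauffman tangles in case (Q), and of Brauer diagrams in
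case (B). Its objects are $0,1,2,\dots$, we have $\Hom(n,n)=\B_n$, and
$\Hom(k,n)$ has an $R$-basis indexed by Brauer diagrams \cite{MW}. We compose
from left to right and write $\otimes$ for juxtaposition. Turning a diagram
over gives an anti-involution $*$ which fixes $T_i$ and $E_i$.

Let $k\equiv n\pmod 2$. Let $U_{k,n}$ be the quotient of $\Hom(k,n)$ by the
span of the morphisms factoring through $k-2$, and let $U^*_{k,n}$ be the
corresponding quotient of $\Hom(n,k)$. If $k>n$, they are zero. Otherwise they
are free over $\HH_k$ of rank
\[
N_{n,k}=\tbinom nk(n-k-1)!!,\qquad\text{where }(-1)!!=1,
\]
on the diagrams with $k$ non-crossing through strands. For an $\HH_k$-module
$M$, put
\[
\Delta_n(M)=M\otimes_{\HH_k}U_{k,n},\qquad
\nabla_n(M)=\Hom_{\HH_k}(U^*_{k,n},M).
\]
Both functors are exact. Define $\theta_M:\Delta_n(M)\to\nabla_n(M)$ by
$\theta_M(x\otimes u)(v)=x\cdot uv$. A morphism $n\to n'$ acts on $\Delta$ and
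on $\nabla$, and commutes with $\theta_M$.

For $\la\vdash k$, let $S^\la$ be the Specht module, normalized so that $T_i$
acts on $S^{(k)}$ by $q$, respectively $1$. Its bilinear form has Gram matrix
$G_\la$ and defines a map $g_\la$ from $S^\la$ to its dual $S^{\la\vee}$. The
cell module is $\Delta_n(\la)=\Delta_n(S^\la)$, with form
$\an{x\otimes u,y\otimes v}=\an{x\cdot uv^*,y}$. In \cite{RS1} it is denoted by
$\Delta(f,\la)$, where $n=k+2f$. Since
$\Delta_n(\la)^\vee=\nabla_n(S^{\la\vee})$, the map
$\Delta_n(\la)\to\Delta_n(\la)^\vee$ given by this form is
\begin{equation}\label{factor}
\theta_\la\circ\Delta_n(g_\la),\qquad\text{where }\theta_\la=\theta_{S^{\la\vee}}.
\end{equation}

An \textsf{updown tableau} is a sequence of partitions which starts at
$\varnothing$ and adds or removes one node at each step. The node $(i,j)$ has
content $j-i$. The \textsf{eigenvalue} of a step adding a node of content $c$
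is $rq^{2c}$ in (Q) and $c$ in (B). That of a step removing it is
$r^{-1}q^{-2c}$ in (Q) and $1-\delta-c$ in (B). Adding content $c$ and removing
content $c'$ have the same eigenvalue in $F$ exactly when $\an{c+c'}=0$ in $F$.

Parts (a)--(c) of the next theorem can be found in \cite{GL,Xi,En,RS1,RS2}.
Part (d) is proved in \cite[\S3]{RS1} for (Q), and in \cite[\S3]{Na} for (B).

\begin{Theorem}\label{known}
\begin{enumerate}
\item $\B_n$ is cellular with cell modules $\Delta_n(\la)$, $\la\in\Lambda_n$,
and is split semisimple over $K$. Let $I_k$ be the ideal spanned by the
morphisms factoring through $k$. Then $\B_n/I_k$ is filtered by modules
$\Delta_n(\mu)$ with $|\mu|>k$.
\item There are commuting $*$-invariant elements $L_j\in\B_j$, with $L_j$
centralizing $\B_{j-1}$, and an $R$-basis of $\Delta_n(\la)$ indexed by the
updown tableaux of length $n$ ending at $\la$, on which $L_1,\dots,L_n$ act
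triangularly. The diagonal entries of $L_j$ are the eigenvalues of the $j$-th
steps.
\item Over $K$, the joint eigenspaces of the $L_j$ give pairwise orthogonal,
primitive, $*$-invariant idempotents $p_\tab$, one for each updown tableau
$\tab$. The element $p_\tab\otimes1$ is the sum of the idempotents of the
one-step extensions of $\tab$. The restriction of $\Delta_n(\la)_K$ to
$\B_{n-1}$ is the direct sum of the $\Delta_{n-1}(\mu)_K$ with
$\mu\in\Lambda_{n-1}$ differing from $\la$ by one node. On each summand, $L_n$
acts by the eigenvalue of the step from $\mu$ to $\la$.
\item Let $\mu$ be obtained from $\la$ by adding a node, with eigenvalue $z$.
Let $z'$ run over the eigenvalues of all other steps leaving $\la$. In the
joint eigenbasis, the diagonal entry of $E_j$ at a tableau whose terms
$j-1,j,j+1$ are $\la,\mu,\la$ is
\[
\gamma_{\la\mu}=
\begin{cases}
rz^{-1}\bigl(1+\omega^{-1}(z-z^{-1})\bigr)
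 \prod_{z'}\dfrac{z-z'^{-1}}{z-z'}&\text{in (Q)},\\[2ex]
(2z+\delta)\prod_{z'}\dfrac{z+z'+\delta-1}{z-z'}&\text{in (B)}.
\end{cases}
\]
\end{enumerate}
\end{Theorem}

Let the node in (d) have content $c$. Up to a power of $r$ and a non-zero
factor in $\mathbb Q(q)$, respectively $\mathbb Q$, the scalar
$\gamma_{\la\mu}$ equals
\begin{equation}\label{gamma}
\an{2c-1}_\bullet\,\an{2c+1}_\circ\,
\frac{\prod_{a\ne c}\an{c+a}}{\prod_b\an{c+b}},
\end{equation}
where $a$ and $b$ run over the contents of the addable and the removable nodes
of $\la$, respectively.

Over a field, all composition factors of a cell module lie in one block. The
blocks therefore partition $\Lambda_n$, and this partition is generated by the
relation of having a common composition factor \cite[(3.9.8)]{GL}. It does not
change under field extension. Two Specht modules of $\HH_k$ lie in the same
block if and only if their partitions have the same $e$-core, or equivalently
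the same multiset of contents modulo $e$ \cite[Chapter~5]{Ma}. For $e=\infty$,
a partition is its own core. Since $\Delta_n$ is exact and faithful,
\emph{elements of $\Lambda_n$ of the same size and with the same $e$-core lie
in the same block of $\B_n$.}

\begin{Lemma}\label{generic}
Suppose that $\an s\neq0$ in $F$ for all $s\in\Z$. Then, over $F$, partitions
in the same block have the same size and the same $e$-core, and every
$\theta_\la$ is bijective.
\end{Lemma}

\begin{proof}
If $\Delta_n(\la)$ and $\Delta_n(\mu)$ share a composition factor, then two
tableaux ending at $\la$ and $\mu$ have the same sequence of eigenvalues. By
hypothesis, an eigenvalue determines whether a node is added or removed, and it
determines the content of the node modulo $e$. So $\la$ and $\mu$ have the same
multiset of contents modulo $e$.

The kernel of $\theta_\la$ is a submodule killed by $I_k$, where $k=|\la|$. Its
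composition factors thus occur in modules $\Delta_n(\mu)$ with $|\mu|>k$. They
also occur in $\Delta_n(\la)$, because $S^\la$ and $S^{\la\vee}$ have the same
composition factors. Hence the kernel is zero. The source and the target of
$\theta_\la$ have the same dimension.
\end{proof}

\section{Jantzen sums at special primes}

In this section we determine the class of $\coker\theta_\la$ after localizing
at a special prime. We first introduce the combinatorics of the answer. The
elements of $X_\la=\{\la_i-i+\frac12\mid i\ge1\}$ are the \textsf{beads} of
$\la$. The other elements of $\Z+\frac12$ are its \textsf{holes}.

\begin{Defn}\label{step}
Write $\la\Rightarrow\mu$ if, for some integer $m\ge1$, one of the following
holds.
\begin{itemize}
\item[(I)] $X_\mu$ is obtained by moving two beads $x,y$ of $\la$ to holes
$x+m,y+m$ of $\la$. Put $\phi_{\la\mu}=\an{x+y+m}$. Let $l$ be the total number
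of beads jumped over when the two moves are made one after the other.
\item[(II)] $X_\mu$ is obtained by moving a bead $y-m$ of $\la$ to a hole
$y+m$. Put $\phi_{\la\mu}=\an{2y}_\circ$ if $y$ is a hole, and
$\phi_{\la\mu}=\an{2y}_\bullet$ if $y$ is a bead. Let $l$ be the number of
beads other than $y$ that are jumped over.
\end{itemize}
In both cases $|\mu|=|\la|+2m$, and we put $\sigma_{\la\mu}=(-1)^l$.
\end{Defn}

The pair $(\la,\mu)$ determines the case, the integer $m$ and the beads moved.

For the rest of the section, $\p$ is a special prime containing $\an s$. Put
$\eta=1$ if $\p$ is generated by $\an s_\circ$, and $\eta=0$ otherwise. We work
over the discrete valuation ring $\OO=R_\p$, with valuation $\nu$. It contains
$\mathbb Q(q)$, respectively $\mathbb Q$. So each $\HH_k$ is a product of
matrix algebras over $\OO$, and each $g_\la$ is an isomorphism.

Let $\mathcal G_n$ be the Grothendieck group of $\B_n$-modules of finite
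length. For two $\B_n$-lattices $M_1,M_2$ in the same space, put
$[M_1:M_2]=[M_1/M_0]-[M_2/M_0]\in\mathcal G_n$, where $M_0$ is any lattice
contained in both. If a lattice $M$ carries a non-degenerate invariant
symmetric form with values in $K$, let $M^\#$ be its dual lattice and put
$j(M)=[M^\#:M]$. Multiplying the form by $\gamma$ adds $\nu(\gamma)[M/\p M]$ to
$j(M)$. By \eqref{factor}, $j(\Delta_n(\la))=[\coker\theta_\la]$.

\begin{Lemma}\label{restrict}
Let $M=\Delta_n(\la)$. Write $M_K=V^-\oplus V^+$, where $V^-$ and $V^+$ are the
sums of the $\Delta_{n-1}(\mu)_K$ with $\mu\subset\la$ and $\mu\supset\la$,
respectively. Put $M^-=M\cap V^-$, and let $M^+$ be the projection of $M$ to
$V^+$. Then there are orthogonal decompositions
\[
M^-\cong\bigoplus_{\mu\subset\la}\Delta_{n-1}(\mu),\qquad
M^+\cong\bigoplus_{\mu\supset\la}\Delta_{n-1}(\mu).
\]
Up to units of $\OO$, the form on a summand of $M^-$ is the standard one, and
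the form on a summand of $M^+$ is $\gamma_{\la\mu}$ times the standard one.
\end{Lemma}

\begin{proof}
Let $k=|\la|$. The elements $x\otimes(u\otimes1)$ with $u\in U_{k-1,n-1}$ span
the $\OO$-direct summand of $M$ given by the diagrams whose last vertex lies on
a through strand. This $\B_{n-1}$-submodule is isometric to $\Delta_{n-1}$
applied to the restriction of $S^\la$. That restriction is the orthogonal sum
of the $S^\mu$ with $\mu\subset\la$, each with a unimodular form. This proves
the assertions on $M^-$.

Choose a tableau $\tab$ of length $k$ ending at $\la$, and put $p=p_\tab$. The
image $\bar p$ of $p$ in $\HH_k$ is defined over $\OO$, and
$S^\la\cong\bar p\HH_k$. Since $p$ kills every morphism factoring through
$k-2$, we may identify
\begin{equation}\label{model}
M=\bar p\,U_{k,n}=p\Hom_\OO(k,n).
\end{equation}
Up to a unit, the form is then given by $uv^*=\an{u,v}p$.

Bending the last strand gives a bijection $u\mapsto\tilde u$ from $\Hom(k,n)$
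to $\Hom(k+1,n-1)$. It commutes with $\B_{n-1}$ and takes $M$ to
$(p\otimes1)\Hom_\OO(k+1,n-1)$. Write $p\otimes1=\sum_\mu p_\mu$ as in
Theorem~\ref{known}(c). For $\mu\supset\la$, the identification \eqref{model}
applies to $p_\mu$. The images $\bar p_\mu\in\HH_{k+1}$ are orthogonal
idempotents defined over $\OO$. Therefore
\[
M^+\cong\Bigl(\sum_{\mu\supset\la}\bar p_\mu\Bigr)U_{k+1,n-1}
=\bigoplus_{\mu\supset\la}\Delta_{n-1}(\mu).
\]
The sum is orthogonal, since the summands are non-isomorphic and simple over
$K$.

Let $\cl:\B_{k+1}\to\B_k$ close the last strand. Then
$uv^*=\cl(\tilde u\tilde v^*)$. So the form on the summand for $\mu$ is
multiplied by the scalar $\gamma$ defined by $\cl(p_\mu)=\gamma p$. We have
$E_{k+1}p_\mu E_{k+1}=\gamma pE_{k+1}$. On $\Delta_{k+2}(\la)_Kp$, the operator
$E_{k+1}$ has rank one, and $p_\mu$ is the projection onto the eigenvector
indexed by $(\tab,\mu,\la)$. Hence $\gamma$ is the diagonal entry
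$\gamma_{\la\mu}$.
\end{proof}

Until the end of the section, subtract $s/2$ from all positions. They then lie
in $\Z$ or in $\Z+\frac12$. Identify a partition with the semi-infinite wedge
of its beads in decreasing order, and let $\psi_x,\psi_x^*$ be the usual
creation and annihilation operators. Put $\mv_{x,y}=\psi_x\psi_y^*$ and
$\oc_x=\mv_{x,x}$. For $x\neq y$, the operator $\mv_{x,y}$ moves a bead from
$y$ to $x$, with a sign $-1$ for each bead jumped over. For distinct $x,y,z$,
\begin{equation}\label{fermi}
\begin{gathered}
\mv_{x,y}\mv_{x,z}=\mv_{x,z}\mv_{y,z}=0,\\
\mv_{z,y}\mv_{x,z}=-\oc_z\mv_{x,y},\qquad
\mv_{x,z}\mv_{z,y}=(1-\oc_z)\mv_{x,y}.
\end{gathered}
\end{equation}
Put $A_a=\mv_{a,-a}$ for $a\neq0$, and $A_0=\oc_0-\eta$ if $0$ is a position.
Define
\[
J=-\sum_{a>|b|}A_aA_b,\qquad B_u=\mv_{u,u+1}+\mv_{-u,-u-1}.
\]
The sum $J\la$ is finite in each degree. For $b\ne0$ we have
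$-A_aA_b=\mv_{b,-a}\mv_{a,-b}$, which moves two beads by $m=a+b$. These terms
give case (I) of Definition~\ref{step}, and the terms with $b=0$ give case
(II). Thus
\begin{equation}\label{J}
J\la=\sum_{\la\Rightarrow\mu}\sigma_{\la\mu}\,\nu(\phi_{\la\mu})\,\mu .
\end{equation}

\begin{Lemma}\label{comm}
Let $\Gamma_u\la=\nu(\gamma_{\la\mu})\mu$ if $\mv_{-u,-u-1}\la=\mu$, and
$\Gamma_u\la=0$ if $\mv_{-u,-u-1}\la=0$. Then $B_uJ-JB_u=\Gamma_u$.
\end{Lemma}

\begin{proof}
Write $\mv=\mv_{-u,-u-1}$. It adds a node of content $c=s/2-u-\frac12$. On
$\la$, the operator $\oc_u-\oc_{u+1}$ takes the value $1$ if there is an
addable node of content $s-c$, the value $-1$ if there is a removable one, and
$0$ otherwise. By \eqref{gamma},
\[
\Gamma_0=(\eta-\oc_1)\mv,\qquad\Gamma_{-1}=(\oc_{-1}-\eta)\mv,\qquad
\Gamma_{-1/2}=0,
\]
and $\Gamma_u=(\oc_u-\oc_{u+1})\mv$ for all other $u$.

Put $P=\mv_{u,-u-1}$ and $Q=\mv_{-u,u+1}$. The commutation relations of matrix
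units give
\[
[B_u,A_a]=(\delta_{a,u+1}-\delta_{a,u})P+(\delta_{a,-u-1}-\delta_{a,-u})Q .
\]

\emph{Case 1: $u\ge0$.} Summing over $a>|b|$ leaves
\[
[B_u,J]=A_{u+1}(P+Q)-P\sum_{|b|=u}A_b .
\]
By \eqref{fermi}, $A_{u+1}P=0$ and $A_{u+1}Q=-\oc_{u+1}\mv$. If $u>0$, then
$PA_u=0$ and $PA_{-u}=-\oc_u\mv$. If $u=0$, then $PA_0=-\eta\mv$.

\emph{Case 2: $u\le-1$.} Now
\[
[B_u,J]=Q\sum_{|b|=-u-1}A_b-A_{-u}(P+Q).
\]
Here $A_{-u}Q=0$ and $A_{-u}P=(1-\oc_u)\mv$. If $u<-1$, then $QA_{-u-1}=0$ and
$QA_{u+1}=(1-\oc_{u+1})\mv$. If $u=-1$, then $QA_0=(1-\eta)\mv$.

\emph{Case 3: $u=-\frac12$.} The operator $B_u$ commutes with $A_a$ for
$|a|>\frac12$, and with $A_{1/2}+A_{-1/2}$. So it commutes with $J$.

In each case the result is $\Gamma_u$.
\end{proof}

For a combination $\xi$ of partitions of sizes congruent to $n$ modulo $2$, let
$[\xi]_n\in\mathcal G_n$ be obtained by replacing each $\mu$ with the class of
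$\Delta_n(\mu)/\p\Delta_n(\mu)$. This class is zero if $|\mu|>n$.

\begin{Prop}\label{special}
For $\la\in\Lambda_n$, we have $[\coker\theta_\la]=[J\la]_n$ in $\mathcal G_n$.
\end{Prop}

\begin{proof}
We use induction on $n$. Both sides vanish if $|\la|\geq n$. If $n=2$ and
$\la=\varnothing$, the module has rank one and Gram determinant
$\delta\doteq\an1_\circ\an{-1}_\bullet$. Modulo $\an1_\circ$ it is $S^{(2)}$,
and in case (Q) it is $S^{(1,1)}$ modulo $\an{-1}_\bullet$. This agrees with
\eqref{J}. So let $n\ge3$ and put $\xi=j(\Delta_n(\la))-[J\la]_n$.

Let $\res_u$ be restriction to $\B_{n-1}$, followed by projection onto the
generalized eigenspace of $L_n$, modulo $\p$, for the eigenvalue of adding
content $s/2+u+\frac12$. This is also the eigenvalue of removing content
$s/2-u-\frac12$, and of no other step. By Theorem~\ref{known}(c),
$\res_u[\mu]_n=[B_u\mu]_{n-1}$.

These eigenspaces split $M=\Delta_n(\la)$ orthogonally over $\OO$. In the
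notation of Lemma~\ref{restrict}, the lattices $M$ and $M^-\oplus M^+$ have the
same intersection with $V^-$ and the same image in $V^+$. Their duals have the
same intersection with $V^+$ and the same image in $V^-$. The index
$[M_1:M_2]$ is additive in exact sequences, so $j(M)=j(M^-)+j(M^+)$ in
$\mathcal G_{n-1}$. The same holds in each eigenspace. By
Lemma~\ref{restrict} and induction,
\[
\res_uj(M)=[JB_u\la+\Gamma_u\la]_{n-1}.
\]
Lemma~\ref{comm} now gives $\res_u\xi=0$ for all $u$.

Since $n\ge3$, a zigzag gives morphisms $a:n\to n-2$ and $b:n-2\to n$ with
$ba=1$. The idempotent $\varepsilon=ab$ generates $I_{n-2}$, and
$\varepsilon\B_n\varepsilon\cong\B_{n-2}$. Multiplication by $\varepsilon$ is
exact. It takes $\Delta_n$, $\nabla_n$ and $\theta_\la$ to their counterparts
for $n-2$. So $\xi\varepsilon=0$ by induction. Hence $\xi$ is a combination of
simple $\HH_n$-modules, that is, of the $[\mu]_n$ with $\mu\vdash n$.

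For fixed $u$, the map $\res_u$ sends these classes to zero or to pairwise
distinct simple classes. Each of them survives for some $u$. Therefore $\xi=0$.
\end{proof}

\section{Gram determinants for $\B_n$}

In this section we pass from primes of height one to arbitrary base rings. All
products and sums over $\mu$ run over the $\mu\in\Lambda_n$ with
$\la\Rightarrow\mu$.

\begin{Prop}\label{idem}
Let $A=R$ and $\varepsilon=1$, or let $A$ be the completion of $R$ at a prime
ideal and $\varepsilon$ an idempotent of $\B_n\otimes A$. The restriction of
$\theta_\la$ to the image of $\varepsilon$ has determinant
\[
\prod_\mu\phi_{\la\mu}^{\ \sigma_{\la\mu}\rank\Delta_n(\mu)_A\varepsilon}
\]
up to a unit of $A$.
\end{Prop}

\begin{proof}
The ring $A$ is a regular domain, flat over $R$. The restriction is a map of
free $A$-modules, and it is bijective over the fraction field. It suffices to
compare valuations at each prime $\mathfrak P$ of $A$ of height one. By
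flatness, $\p=\mathfrak P\cap R$ has height at most one. If $\p$ is not
special, both valuations are zero by Lemma~\ref{generic}.

Suppose that $\p$ is special, and let $\rho$ be the ramification index of
$A_{\mathfrak P}$ over $R_\p$. The length of
$(M\otimes A_{\mathfrak P})\varepsilon$ is an additive function on
$\mathcal G_n$. Its value on $\coker\theta_\la$ is the valuation of the
determinant. Its value on $[\mu]_n$ is
$\rho\rank\Delta_n(\mu)_A\varepsilon$. Now apply Proposition~\ref{special} and
\eqref{J}.
\end{proof}

Taking $A=R$ and using \eqref{factor}, we obtain the first main result.

\begin{Theorem}\label{det}
Let $\la\in\Lambda_n$, and let $f^\mu$ be the number of standard tableaux of
shape $\mu$. Then, in $R$,
\[
\det G_n(\la)\doteq(\det G_\la)^{N_{n,|\la|}}
\prod_\mu\phi_{\la\mu}^{\ \sigma_{\la\mu}N_{n,|\mu|}f^\mu}.
\]
\end{Theorem}

A closed formula for $\det G_\la$ is given in \cite{JM}.

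\begin{Example}
For $n=5$ and $\la=(1)$, the theorem gives
\[
\det G_5((1))\doteq\an3_\circ^{10}\,\an0^{20-6}\,\an{-3}_\bullet^{10}\,
\an5_\circ\,\an1_\bullet^5\,\an{-1}_\circ^5\,\an{-5}_\bullet .
\]
The exponents $20$ and $-6$ come from $(2,1)$ and $(3,1,1)$. At $r=q^{-1}$ this
is $32(1+q^2)(1+q^4)^{10}(1+q^6)$ up to a unit, which is the value found by
computer in \cite[\S5]{RS1}.
\end{Example}

Let $\OO$ now be any discrete valuation ring which is an $R$-algebra, with
valuation $\nu$, uniformizer $\pi$ and residue field $F$. For an $\OO$-lattice
$M$ with a form, the $i$-th term $M^i$ of the Jantzen filtration is the image
in $M\otimes F$ of $\{x\in M\mid\an{x,M}\subset\pi^i\OO\}$.

\begin{Theorem}\label{sum}
Suppose that $\det G_\la$ and the elements $\phi_{\la\mu}$ are non-zero in
$\OO$. In the Grothendieck group of $\B_n\otimes F$,
\[
\sum_{i>0}[\Delta_n(\la)^i]=\sum_{i>0}\bigl[\Delta_n\bigl((S^\la)^i\bigr)\bigr]
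+\sum_\mu\sigma_{\la\mu}\,\nu(\phi_{\la\mu})\,[\Delta_n(\mu)_F].
\]
\end{Theorem}

The first sum on the right is given explicitly by the $q$-analogue of the
Jantzen--Schaper formula \cite{JM}.

\begin{proof}
We may assume that $\OO$ is complete. The left side is the class of the
cokernel of \eqref{factor}. By exactness it equals
$[\Delta_n(\coker g_\la)]+[\coker\theta_\la]$, and the first term is the first
sum on the right.

Let $A$ be the completion of $R$ at the kernel of $R\to F$. It maps to $\OO$.
Cellular algebras over a field are split. So for each simple
$\B_n\otimes F$-module $L$ there is a primitive idempotent over the residue
field of $A$ which belongs to $L$. Lift it to $\varepsilon\in\B_n\otimes A$.
The multiplicity of $L$ in $\coker\theta_\la$ is the valuation of the
determinant in Proposition~\ref{idem}. Its multiplicity in $\Delta_n(\mu)_F$ is
$\rank\Delta_n(\mu)_A\varepsilon$. The result follows.
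\end{proof}

\section{Linkage for $\B_n$ over a field}

In this section $F$ is arbitrary. We write $k(\p)$ for the residue field of a
prime $\p$ of $R$.

\begin{Lemma}\label{specialblocks}
Let $\p$ be special. The partition of $\Lambda_n$ into blocks over $k(\p)$ is
generated by the pairs $\la\Rightarrow\mu$ with $\phi_{\la\mu}\in\p$.
\end{Lemma}

\begin{proof}
The Hecke algebras over $k(\p)$ are semisimple. So the form on $\Delta_n(\mu)$
is non-zero for each $\mu\neq\varnothing$. By unitriangularity of the
decomposition matrix, the classes $[\mu]_n$ with $\mu\neq\varnothing$ are
linearly independent.

By Proposition~\ref{special}, $[J\la]_n$ is the Jantzen sum of $\Delta_n(\la)$.
The simple modules occurring in it are thus the composition factors of the
radical of the form. In particular, its projection to any block not containing
$\la$ is zero. By linear independence, every $\mu\in\Lambda_n$ occurring in
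$J\la$ lies in the block of $\la$.

Conversely, each composition factor of the radical occurs in $\Delta_n(\mu)$
for some such $\mu$. By downward induction on $|\la|$, each composition factor
of $\Delta_n(\la)$ is the simple quotient of a cell module whose label is
joined to $\la$ by the given pairs. That label is determined by the simple
module. So cell modules with a common composition factor are joined.
\end{proof}

The next lemma is an instance of the general theory in \cite{Ch,Th}. We include
its proof.

\begin{Lemma}\label{codim}
Let $\m$ be a prime of $R$. A subset $Y\subset\Lambda_n$ is a union of blocks
over $k(\m)$ if and only if it is a union of blocks over $k(\p)$ for every
prime $\p\subset\m$ of height one.
\end{Lemma}

\begin{proof}
Let $z_Y\in\B_n\otimes K$ be the central idempotent which acts as $1$ on the
cell modules in $Y$ and as $0$ on the others. We claim that $Y$ is a union of
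blocks over $k(\m)$ if and only if $z_Y\in\B_n\otimes R_\m$. If $z_Y$ lies
there, its reduction separates $Y$ from its complement.

Conversely, let $A$ be the completion of $R_\m$. Lift the central idempotent
belonging to $Y$ over $k(\m)$ to an idempotent $\varepsilon$ over $A$. By
Nakayama's lemma,
$\varepsilon\B_n(1-\varepsilon)=(1-\varepsilon)\B_n\varepsilon=0$ over $A$. So
$\varepsilon$ is central. It acts on each cell module as $z_Y$ does, and hence
equals $z_Y$. Since $A\cap K=R_\m$, the claim follows.

Finally, $R_\m$ is normal, so it is the intersection of the $R_\p$. Apply the
claim to $\m$ and to each $\p$.
\end{proof}

\begin{Theorem}\label{link}
The blocks of $\B_n$ over $F$ are the classes of the equivalence relation on
$\Lambda_n$ generated by the following pairs:
\begin{enumerate}
\item $\la$ and $\mu$ have the same size and the same $e$-core;
\item $\la\Rightarrow\mu$ and $\phi_{\la\mu}=0$ in $F$.
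\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\m$ be the kernel of $R\to F$. By Lemma~\ref{codim}, the blocks over $F$
are generated by the blocks over the fields $k(\p)$, for $\p\subset\m$ of
height one. By Lemma~\ref{specialblocks}, the special primes contribute exactly
the pairs (b). If $\p$ is not special, then by Lemma~\ref{generic} partitions
in one block over $k(\p)$ have the same multiset of contents modulo the value
of $e$ for $k(\p)$. They therefore satisfy (a). We saw in section~2 that the
pairs (a) do lie in the same block.
\end{proof}

If no $\an s$ vanishes in $F$, only (a) occurs. Suppose that $\an{s_0}=0$ and
$e=\infty$, and subtract $s_0/2$ from all positions. A pair (b) then changes
the signs of two beads. It may also change the sign of a single bead, provided
that $0$ is a hole and $\an{s_0}_\circ=0$, or $0$ is a bead and
$\an{s_0}_\bullet=0$. Each orbit under these operations has a unique smallest
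member, which is reached by operations decreasing the size. So the blocks are
the intersections of these orbits with $\Lambda_n$, in agreement with
\cite{CDM1,CDM2,RS3}. It remains to treat finite $e$.

\section{Blocks of $\B_n$ for finite $e$}

In this section we assume that $e<\infty$ and that $\an{s_0}=0$ in $F$. Then
$\an s=0$ if and only if $s\equiv s_0\pmod e$. Subtract $s_0/2$ from all
positions, and divide them into $e$ \textsf{runners} according to their class
modulo $e$.

A runner $a$ is \textsf{fixed} if $a=-a$. A fixed runner is \textsf{white} if
$\an{2y+s_0}_\circ=0$ for $y\in a$, and \textsf{black} if
$\an{2y+s_0}_\bullet=0$. It has at least one colour. If $e$ is odd, there is
one fixed runner. If $e$ is even, there are none or two. Suppose there are two.
In case (Q) we have $q^e=-1\neq1$, so one is only white and the other only
black. In case (B) we have $e=2$, and both are only white.

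The pairs in Theorem~\ref{link}(b), read in either direction, are the following
\textsf{moves}, where $\ell\in\Z$.
\begin{itemize}
\item[(M1)] Two beads $x,y$ go to holes $\ell e-x$ and $\ell e-y$.
\item[(M2)] One bead $x$ goes to a hole $\ell e-x$, and the \textsf{centre}
$\ell e/2$ is a hole on a white runner or a bead on a black runner.
\end{itemize}

For a partition $\la$, let $t_a$ be the midpoint between the last bead and the
first hole of its $e$-core on runner $a$. Let $w_a$ be the weight of $\la$ on
that runner, and let $w=\sum_aw_a$ be its $e$-weight. For a constant $C$
independent of $\la$,
\begin{equation}\label{size}
|\la|=\frac1{2e}\sum_at_a^2+ew+C .
\end{equation}
Indeed, moving the last bead of a core on $a$ to the first hole on another
runner $a'$ changes both sides by $t_{a'}-t_a+e$.

Let $\Omega$ be the set of \textsf{classes} $\alpha=\{a,-a\}$. Let
$P\subset\Omega$ consist of the classes with two runners, and put $h=|P|$.
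Define
\[
c_\alpha=(t_a+t_{-a})/e\in\Z,\qquad c(\la)=(c_\alpha)_{\alpha\in\Omega}.
\]
For $\alpha\in P$, choose $a\in\alpha$ and put $u_\alpha=t_a-t_{-a}$. This is
an integer not divisible by $e$. Define
\begin{gather*}
S(\la)=\{\alpha\in P\mid\text{the integer nearest to }u_\alpha/2e
\text{ is odd}\},\\
v(\la)=(S(\la),\ w\bmod2).
\end{gather*}

Fix a value $c$ of $c(\la)$. Among the cores with this value, the $u_\alpha$
vary independently, each through one class modulo $2e$. This class has two
members in $(-2e,2e)$. One, $u_\alpha^0$, satisfies $|u^0_\alpha|<e$, and the
other has absolute value $2e-|u^0_\alpha|$. For $S\subset P$, let $\kappa_S$ be
the core which takes the second value for $\alpha\in S$ and the first for
$\alpha\notin S$. By \eqref{size},
\[
|\kappa_S|=n_0+\sum_{\alpha\in S}(e-|u_\alpha^0|),\qquad
\text{where }n_0=|\kappa_\varnothing|.
\]
Moreover, $\kappa_S$ is the smallest core with invariants $c$ and $S$, and the
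sizes of all such cores have the same parity.

For $\alpha\in P$ put $Z_\alpha=\{c_\alpha\}$. For a fixed runner $\alpha$, let
$Z_\alpha$ be $\{c_\alpha+1,c_\alpha+3,\dots\}$ if it is white,
$\{c_\alpha-1,c_\alpha-3,\dots\}$ if it is black, and the union if it is both.
So, for fixed $\alpha$, the set $Z_\alpha$ consists of those $\ell$ for which
$\ell e/2\in\alpha$ is a permitted centre in the core. For $\alpha\ne\beta$ put
\[
g_{\alpha\beta}=\dist(Z_\alpha,Z_\beta).
\]

\begin{Defn}
The vertices of the graph $\Gamma_n(c)$ are the pairs $(S,b)$, with
$S\subset P$ and $b\in\{0,1\}$, for which $n-|\kappa_S|-eb$ is even and
non-negative. Put
\[
W(S,b)=b+2\Bigl\lfloor\frac{n-|\kappa_S|-eb}{2e}\Bigr\rfloor .
\]
Two vertices $(S,b)$ and $(S',b')$ are adjacent if there are $\alpha\neq\beta$
in $\Omega$ such that
\[
S\triangle S'=\{\alpha,\beta\}\cap P,\qquad
b+b'\equiv g_{\alpha\beta}\pmod2,\qquad
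W(S,b)+W(S',b')\ge g_{\alpha\beta}.
\]
\end{Defn}

The vertices are exactly the $v(\la)$ with $\la\in\Lambda_n$ and $c(\la)=c$.
The number $W(v)$ is the largest weight of such a $\la$ with $v(\la)=v$. There
are at most $2^{\lfloor e/2\rfloor}$ vertices. For if $e$ is odd, then $S$
determines $b$. If there are two fixed runners, then $h+1=e/2$. Otherwise
$h=e/2$ and all $u_\alpha$ are odd, so that $n$ determines the parity of $|S|$.

\begin{Lemma}\label{nec}
If $\la,\mu\in\Lambda_n$ differ by a move, then $c(\la)=c(\mu)$, and $v(\la)$
and $v(\mu)$ are equal or adjacent.
\end{Lemma}

\begin{proof}
A move takes beads from a runner to its negative, so it preserves $c$. It has
two \emph{participants}: the two beads in (M1), or the bead and the centre in
(M2). Consider a participant on a runner $a$ in the class $\alpha$. We claim:
\begin{itemize}
\item[(i)] it changes $w$ by an amount congruent to $\dist(\ell,Z_\alpha)$
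modulo $2$, and if $\alpha\in P$ it changes whether $\alpha$ belongs to $S$;
\item[(ii)] if the other participant is not in $\alpha$, then the weight on the
runners of $\alpha$ before the move, plus that after it, is at least
$\dist(\ell,Z_\alpha)$.
\end{itemize}

Let $\alpha\in P$, and let the bead be $x$. Then $u_\alpha$ changes by $\pm2e$.
The weights $w_a$ and $w_{-a}$ change by
\[
i=\frac{t_a-x}e-\frac12\qquad\text{and}\qquad
j=\frac{\ell e-x-t_{-a}}e-\frac12 .
\]
Since $j-i=\ell-c_\alpha$, we obtain (i). Weights are non-negative, so the sum
in (ii) is at least $|i|+|j|\ge|\ell-c_\alpha|$.

Let $a$ be fixed, so that $t_a=ec_\alpha/2$. Every $x\in a$ satisfies
$2x/e\equiv c_\alpha+1\pmod 2$. A moving bead changes $w$ by $\ell-2x/e$. A
centre changes nothing and has $\ell\equiv c_\alpha+1\pmod2$. This gives (i).

For (ii), note that a bead at $x$ forces $w_a\ge(x-t_a)/e+\frac12$, and a hole
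at $x$ forces $w_a\ge(t_a-x)/e+\frac12$. If a bead moves, each of $x$ and
$\ell e-x$ is once a bead and once a hole. So the sum in (ii) is at least
$|\ell-c_\alpha|+1$. For a centre which is a hole on a white runner, it is at
least $\max(0,c_\alpha+1-\ell)$. For a bead on a black runner, it is at least
$\max(0,\ell-c_\alpha+1)$. Each of these bounds is at least
$\dist(\ell,Z_\alpha)$, and the claim is proved.

If both participants lie in one class, (i) gives $v(\la)=v(\mu)$. Suppose that
they lie in different classes $\alpha,\beta$, and let $w,w'$ be the weights of
$\la,\mu$. The elements of each $Z_\alpha$ have a common parity, so (i) gives
the first two conditions for adjacency. By (ii),
\[
W(v(\la))+W(v(\mu))\ge w+w'\ge\dist(\ell,Z_\alpha)+\dist(\ell,Z_\beta)
\ge g_{\alpha\beta}.\qedhere
\]
\end{proof}

Write $[\kappa,w]$ for the set of partitions with core $\kappa$ and weight $w$.
Call two such sets \textsf{linked} if some move takes a member of one to a
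member of the other. To \textsf{advance} a bead by $j$ is to add $je$ to its
position.

\begin{Lemma}\label{suff}
The following sets are linked.
\begin{enumerate}
\item $[\kappa,w]$ and $[\kappa,w+2]$.
\item $[\kappa,w]$ and $[\kappa',w]$, where $\kappa'$ is obtained from $\kappa$
by changing one $u_\alpha$ by $\pm4e$.
\item $[\kappa_S,w]$ and $[\kappa_{S'},w']$, where
$S\triangle S'=\{\alpha,\beta\}\cap P$ for some $\alpha\ne\beta$, and
$w+w'-g_{\alpha\beta}$ is even and non-negative.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Suppose that $\{a,-a\}\in P$. In $\kappa$, advance the last bead on $a$ by
$w$. Then advancing the last beads on $a$ and $-a$ by one each is a move (M1).
If $P$ is empty, then $e=2$ and there is a white runner. Advance its last bead
by $w$. Advancing it by two more is a move (M2).

(b) Name $a\in\alpha$ so that $t_a$ decreases by $2e$. Advance the last bead on
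$a$ by $w$, and take $\ell=c_\alpha+w$. The last two beads on $a$ are
$t_a-e/2+we$ and $t_a-3e/2$. The move (M1) takes them to $t_{-a}+e/2$ and
$t_{-a}+3e/2+we$. The result lies in $[\kappa',w]$.

(c) First let $\alpha\in P$. Name $a\in\alpha$ so that $t_a$ decreases by $e$
from $\kappa_S$ to $\kappa_{S'}$. Let $i,i'\ge0$ satisfy
$i+i'=|\ell-c_\alpha|$. Then there is an arrangement of weight $i$ on $\alpha$
in which one bead $x\in a$ can go to $\ell e-x$, leaving weight $i'$. If
$\ell\ge c_\alpha$, advance the last bead on $a$ by $i$. It then goes to
$t_{-a}+e/2+i'e$. If $\ell<c_\alpha$, advance the last $i$ beads on $-a$ by one
each. This leaves a hole at $t_{-a}+e/2-ie$, to which the bead
$t_a-e/2-i'e$ goes. We now distinguish three cases.

\emph{Case 1: $\alpha,\beta\in P$.} The sum $|\ell-c_\alpha|+|\ell-c_\beta|$
takes all the values $g_{\alpha\beta},g_{\alpha\beta}+2,\dots$. Choose $\ell$
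so that it equals $w+w'$. Write $w=i+j$ and $w'=i'+j'$ with non-negative terms,
such that $i+i'=|\ell-c_\alpha|$ and $j+j'=|\ell-c_\beta|$. The arrangements
above on $\alpha$ and $\beta$ give a move (M1).

\emph{Case 2: $\alpha\in P$ and $\beta$ is fixed.} As $\ell$ runs over
$Z_\beta$, the number $|\ell-c_\alpha|$ takes all the values
$g_{\alpha\beta},g_{\alpha\beta}+2,\dots$. Choose $\ell\in Z_\beta$ so that it
equals $w+w'$. The arrangement above with $(i,i')=(w,w')$ gives a move (M2).

\emph{Case 3: $\alpha$ and $\beta$ are fixed.} Then $c_\alpha-c_\beta$ and
$g_{\alpha\beta}$ are odd, so $w\ne w'$. Name the runners so that $\beta$ is
white, and so that $c_\beta<c_\alpha$ if both are white. Put
$\ell=c_\alpha-1+w+w'$. If both are white, then $\ell\ge c_\alpha>c_\beta$.
Otherwise $w+w'\ge g_{\alpha\beta}\ge c_\beta-c_\alpha+2$. In either case
$\ell\in Z_\beta$. Advance the last bead on $\alpha$ by $w$. The move (M2)
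takes it to the position where it is advanced by $w'$.
\end{proof}

We can now prove the second main result.

\begin{Theorem}\label{blocks}
Two partitions $\la,\mu\in\Lambda_n$ lie in the same block of $\B_n$ over $F$
if and only if $c(\la)=c(\mu)$, and $v(\la)$ and $v(\mu)$ lie in the same
connected component of $\Gamma_n(c(\la))$.
\end{Theorem}

\begin{proof}
The invariants $c$ and $v$ depend only on the core and the weight. So necessity
follows from Theorem~\ref{link} and Lemma~\ref{nec}.

Conversely, each set $[\kappa,w]\subset\Lambda_n$ lies in one block. If
$|u_\alpha|>2e$, Lemma~\ref{suff}(b) lets us decrease $|u_\alpha|$. If $w\ge2$,
Lemma~\ref{suff}(a) lets us decrease $w$. Both operations decrease the size, so
they stay in $\Lambda_n$. Hence all $\la\in\Lambda_n$ with $c(\la)=c$ and
$v(\la)=(S,b)$ lie in the block of $[\kappa_S,b]$. For adjacent vertices, apply
Lemma~\ref{suff}(c) with $w=W(S,b)$ and $w'=W(S',b')$. The two sets lie in
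$\Lambda_n$ by the definition of $W$.
\end{proof}

Regard the pairs $(S,b)$ as vectors in $\mathbb F_2^P\oplus\mathbb F_2$. Let
$V_d$ be the span of the vectors
$v_{\alpha\beta}=(\{\alpha,\beta\}\cap P,\ g_{\alpha\beta}\bmod 2)$ with
$g_{\alpha\beta}\le d$.

\begin{Cor}\label{linear}
Let $\la,\mu\in\Lambda_n$ have the same invariant $c$. Put
$M=\lfloor(n-n_0)/e\rfloor$, and suppose that $M\ge h+1$.
\begin{enumerate}
\item If $\la$ and $\mu$ lie in the same block, then $v(\la)-v(\mu)\in V_{2M}$.
\item If $v(\la)-v(\mu)\in V_{2(M-h-1)}$, then they lie in the same block.
\end{enumerate}
In particular, if no $g_{\alpha\beta}$ lies in the interval $(2(M-h-1),2M]$,
the blocks with invariant $c$ correspond to the cosets of $V_{2M}$ in the
vertex set.
\end{Cor}

\begin{proof}
We have $n_0\le|\kappa_S|\le n_0+eh$. So every $(S,b)$ with
$|\kappa_S|+eb\equiv n\pmod2$ is a vertex, and $M-h-1\le W(S,b)\le M$. Adding
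$v_{\alpha\beta}$ preserves this congruence, by Lemma~\ref{suff}(c) and because
a move changes the size by an even number. It gives an edge at every vertex if
$g_{\alpha\beta}\le2(M-h-1)$, and at no vertex if $g_{\alpha\beta}>2M$.
\end{proof}

We end with the Brauer algebra in characteristic $p$, with
$\delta\in\mathbb F_p$. For odd $p$, the subsets of $\Lambda_n$ on which $c$ is
constant are the traces of the affine Weyl group orbits of \cite{CDM2}; see
\cite[\S3]{Ki}, where the labels are transposed. We call them orbits.

\begin{Cor}\label{brauer}
Let $\B_n$ be the Brauer algebra over a field of characteristic $p>0$, with
$\delta\in\mathbb F_p$.
\begin{enumerate}
\item If $p$ is odd, each orbit is a union of at most $2^h$ blocks, where
$h=(p-1)/2$. For every $p$ and $\delta$, the bound is attained for some $n$.
\item Let $p$ be odd. Fix an orbit, and let $g$ be the least $d$ such that the
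edges $\{\alpha,\beta\}$ with $g_{\alpha\beta}\le d$ connect $\Omega$. The
orbit is a single block if $n\ge n_0+p(h+1+\lceil g/2\rceil)$. It is not a
single block if $n_0+p(h+1)\le n<n_0+pg/2$.
\item Let $p=2$. For $\delta=0$, two elements of $\Lambda_n$ lie in the same
block if and only if they have the same $2$-core. For $\delta=1$, they do so if
and only if their $2$-weights have the same parity.
\end{enumerate}
\end{Cor}

\begin{proof}
(a) The graph has at most $2^h$ vertices. The $c_\alpha$ with $\alpha\in P$ can
be prescribed freely, and the remaining coordinate is determined because
$\sum_at_a$ is constant. Take them very negative and far apart. The coordinate
of the fixed runner, which is white, is then large. So we can arrange that all
$g_{\alpha\beta}>2(h+1)$. For $n=n_0+p(h+1)$, the graph has $2^h$ vertices and
no edges.

(b) A vertex is determined by $S$. The first components of the vectors spanning
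$V_d$ span $\mathbb F_2^P$ exactly when $d\ge g$. Apply
Corollary~\ref{linear}.

(c) If $\delta=0$, both runners are fixed and white. Then $c$ determines the
core, and $g_{\alpha\beta}=1$. So the graph is connected. If $\delta=1$, there
is a single class. Then $c$ is constant, the graph has no edges, and $n$
determines $S$.
\end{proof}

\begin{Example}\label{five}
Take the Brauer algebra with $p=5$ and $\delta=3$. Let $s_0=-2$, and let $n$ be
even. For the partition $(2,1^2)$, the classes $\alpha=\{\pm\frac12\}$,
$\beta=\{\pm\frac32\}$ and $\gamma=\{\frac52\}$ have $c_\alpha=1$, $c_\beta=-1$
and $c_\gamma=2$. Thus $g_{\alpha\beta}=g_{\alpha\gamma}=2$ and
$g_{\beta\gamma}=4$. The four cores $\kappa_S$ are
\[
\kappa_\varnothing=(2,1^2),\quad\kappa_{\{\alpha\}}=(4,3,1),\quad
\kappa_{\{\beta\}}=(2,1^4),\quad\kappa_{\{\alpha,\beta\}}=(4,3,1^3).
\]
They lie in four different blocks for $n=10$ and $n=12$, and in one block for
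$n\ge16$. For $n=14$, three of them lie in one block and $(2,1^4)$ lies in
another. So the components of $\Gamma_n(c)$ need not be the cosets of a
subspace.
\end{Example}

\begin{thebibliography}{CDM2}

\bibitem[BCD]{BCD} S.~Barbier, A.~Cox and M.~De Visscher, \emph{The blocks of
the periplectic Brauer algebra in positive characteristic}, arXiv:1902.04382.

\bibitem[BW]{BW} J.~Birman and H.~Wenzl, \emph{Braids, link polynomials and a
new algebra}, Trans. Amer. Math. Soc. \textbf{313} (1989).

\bibitem[Br]{Br} R.~Brauer, \emph{On algebras which are connected with the
semisimple continuous groups}, Ann. of Math. \textbf{38} (1937).

\bibitem[Ch]{Ch} M.~Chlouveraki, \emph{Blocks and families for cyclotomic Hecke
algebras}, Lecture Notes in Math. 1981, Springer, 2009.

\bibitem[CDM1]{CDM1} A.~Cox, M.~De Visscher and P.~Martin, \emph{The blocks of
the Brauer algebra in characteristic zero}, Represent. Theory \textbf{13}
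(2009).

\bibitem[CDM2]{CDM2} A.~Cox, M.~De Visscher and P.~Martin, \emph{A geometric
characterisation of the blocks of the Brauer algebra}, J. London Math. Soc.
\textbf{80} (2009).

\bibitem[DT]{DT} S.~Donkin and R.~Tange, \emph{The Brauer algebra and the
symplectic Schur algebra}, Math. Z. \textbf{265} (2010).

\bibitem[En]{En} J.~Enyang, \emph{Specht modules and semisimplicity criteria
for Brauer and Birman--Murakami--Wenzl algebras}, J. Algebraic Combin.
\textbf{26} (2007).

\bibitem[GW]{GW} F.~M. Goodman and H.~Wenzl, \emph{Semisimplicity criteria for
algebras with a Jones basic construction}, arXiv:2605.08649.

\bibitem[GL]{GL} J.~J. Graham and G.~I. Lehrer, \emph{Cellular algebras},
Invent. Math. \textbf{123} (1996).

\bibitem[JM]{JM} G.~James and A.~Mathas, \emph{A $q$-analogue of the
Jantzen--Schaper theorem}, Proc. London Math. Soc. \textbf{74} (1997).

\bibitem[Ja]{Ja} J.~C. Jantzen, \emph{Kontravariante Formen auf induzierten
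Darstellungen halbeinfacher Lie-Algebren}, Math. Ann. \textbf{226} (1977).

\bibitem[Ki]{Ki} O.~King, \emph{The blocks of the Brauer algebra in
characteristic $p$}, arXiv:1211.6303.

\bibitem[LM]{LM} S.~Lyle and A.~Mathas, \emph{Blocks of cyclotomic Hecke
algebras}, Adv. Math. \textbf{216} (2007).

\bibitem[Ma]{Ma} A.~Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of
the symmetric group}, Univ. Lecture Ser. 15, Amer. Math. Soc., 1999.

\bibitem[MW]{MW} H.~R. Morton and A.~J. Wassermann, \emph{A basis for the
Birman--Wenzl algebra}, manuscript, 1989, revised 2000.

\bibitem[Mu]{Mu} J.~Murakami, \emph{The Kauffman polynomial of links and
representation theory}, Osaka J. Math. \textbf{24} (1987).

\bibitem[Na]{Na} M.~Nazarov, \emph{Young's orthogonal form for Brauer's
centralizer algebra}, J. Algebra \textbf{182} (1996).

\bibitem[RS1]{RS1} H.~Rui and M.~Si, \emph{Gram determinants and semisimplicity
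criteria for Birman--Wenzl algebras}, J. Reine Angew. Math. \textbf{631}
(2009); arXiv:math/0607266.

\bibitem[RS2]{RS2} H.~Rui and M.~Si, \emph{Discriminants of Brauer algebras},
Math. Z. \textbf{258} (2008); arXiv:math/0607267.

\bibitem[RS3]{RS3} H.~Rui and M.~Si, \emph{Blocks of Birman--Murakami--Wenzl
algebras}, Int. Math. Res. Not. (2011).

\bibitem[RS4]{RS4} H.~Rui and M.~Si, \emph{Singular parameters for the
Birman--Murakami--Wenzl algebra}, arXiv:1102.1055.

\bibitem[Th]{Th} U.~Thiel, \emph{Blocks in flat families of finite-dimensional
algebras}, arXiv:1510.06181.

\bibitem[Xi]{Xi} C.~Xi, \emph{On the quasi-heredity of Birman--Wenzl algebras},
Adv. Math. \textbf{154} (2000).

\end{thebibliography}
\end{document}
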